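\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Trw}{\mathsf{Tr}^{\mathrm{w}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\title{Anchored expansion for branching Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A supercritical branching Markov chain that survives either visits every state
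infinitely often or eventually leaves every finite set. We show that the second
alternative forces a linear isoperimetric inequality. For branching random walk
on an arbitrary locally finite graph, the subgraph of traversed edges then has
anchored expansion, with a constant that depends on the offspring distribution
alone. We assume no homogeneity, no bound on the degrees and no condition on
the spectral radius, so the critical case and the weakly recurrent phase are
included. If edges are counted with multiplicity, the same holds for every
underlying Markov chain. As consequences, the critical percolation probability
of the trace is bounded away from one uniformly over all graphs, and simple
random walk on the trace has positive speed whenever the degrees are bounded.
\end{abstract}

\section{Introduction}

In a branching Markov chain (BMC) every particle is replaced, at each unit of
time, by a random number of children, and each child makes one step of a Markov
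chain $(X,P)$. When the chain is the simple random walk on a graph, the process
is called a branching random walk (BRW). Suppose for the moment that every
particle has a child. The process is transient, weakly recurrent or strongly
recurrent according to whether the probability of infinitely many returns is
zero, strictly between zero and one, or one. For constant mean offspring $m>1$
it is transient exactly when $m\leq 1/\rho(P)$, where $\rho(P)$ is the spectral
radius, see \cite{BP} and \cite{GaM}. M\"uller \cite{M} studied the two
recurrent phases. He showed that weak recurrence does not occur in a range of
homogeneous situations, and that it does occur on inhomogeneous graphs.

Unless the process is strongly recurrent, it has a positive chance to
\emph{escape}, that is, to survive while visiting each state only finitely
often. This paper is about the geometry of escape. The object that records it
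is the \emph{trace}, the graph formed by the traversed edges.

The trace has mostly been studied on homogeneous graphs. After the work of
Hueter and Lalley \cite{HL} on regular trees, Benjamini and M\"uller \cite{BM}
proved that on Cayley graphs and unimodular random graphs it is transient,
grows exponentially and has critical percolation probability $p_c<1$. They also
showed that it is amenable, and conjectured that simple random walk on it
nevertheless has positive speed. Hutchcroft \cite{H} proved that on unimodular
transitive graphs the trace has infinitely many ends, even at $m=1/\rho(P)$,
and settled the conjecture on the speed. Earlier results on ends are in
\cite{CR} and \cite{GiM}. The proofs in \cite{BM} and \cite{H} use the
mass-transport principle. Moreover, an approach through ends cannot work in
general, since Candellero and Roberts \cite{CR} found transient BRWs with a
one-ended trace.

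We prove that, on every locally finite graph, the trace of an escaping BRW has
\emph{anchored expansion}: every large connected set containing the starting
point has a boundary proportional to its volume (Theorem~\ref{thm:trace}). The
constant of proportionality depends only on the offspring distribution, and
exceptional sets are exponentially unlikely. To our knowledge, anchored
expansion of the trace was not known even for Cayley graphs. The theorem also
covers nonsymmetric random walks on nonamenable groups and offspring
distributions that depend on the state. If each edge is weighted by the number
of its traversals, no assumption on the Markov chain is needed
(Theorem~\ref{thm:weighted}). The properties proved in \cite{BM}, and the
positive speed conjectured there, therefore have nothing to do with
homogeneity, see Corollary~\ref{cor:main}. This is in contrast with the theorem
of Benjamini, Gurel-Gurevich and Lyons \cite{BGL} that the trace of a single
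random walk is recurrent on every locally finite graph.

Two earlier results are close in spirit. Chen and Peres \cite{CP} proved
anchored expansion for supercritical Galton--Watson trees, and Hermon and
Hutchcroft \cite{HH} for supercritical percolation clusters on nonamenable
transitive graphs. The trace is an image of a Galton--Watson tree, but anchored
expansion need not pass to images. Many edges of the tree may be mapped to one
edge. More seriously, a connected set of the trace may be glued together from
many pieces of the tree that lie in arbitrarily late generations. There are
infinitely many pieces with small boundary, and one has to show that the gluing
does not select them.

Like \cite{CP} and \cite{HH}, we use an idea going back to Kesten: a set with
small boundary can be cut off cheaply by a sparse percolation. The main new
step is an exponential bound for the finite clusters that arise in this way
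(Theorem~\ref{thm:cluster}). We assign weights to the ways of exploring a
cluster so that their expected total weight is at most one, and we show that a
large cluster with small boundary has explorations of exponentially large total
weight.

Section~\ref{sec:pre} contains the definitions, the two main theorems and some
examples. Section~\ref{sec:cluster} proves the bound on finite clusters. In
Section~\ref{sec:exp} we deduce the main theorems and their consequences.

\section{Preliminaries}\label{sec:pre}

\subsection{Markov chains and anchored expansion}

Let $P=(p(x,y))_{x,y\in X}$ be an irreducible transition matrix on a countably
infinite set $X$, and fix $o\in X$. Let $G$ be the undirected graph on $X$ in
which $x\sim y$ if $p(x,y)+p(y,x)>0$. Loops are allowed. We write
$\deg(x)\in[1,\infty]$ for the number of neighbors of $x$. For $U\subset X$ we
put $\deg(U):=\sum_{x\in U}\deg(x)$ and let $E(U)$ be the set of edges of $G$
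with an endpoint in $U$.

Let $H$ be a connected graph containing $o$, with positive integer weights on
its edges. In an unweighted graph all weights are $1$. For a set $S$ of
vertices, $\vol_H(S)$ is the total weight of the edges that have an endpoint in
$S$, and $\partial_H(S)$ is the total weight of the edges between $S$ and its
complement.

\begin{defn}
If $H$ is infinite and locally finite, its \emph{anchored expansion constant}
is
$$\iota^*(H):=\lim_{n\to\infty}\inf\left\{\frac{\partial_H(S)}{\vol_H(S)}:~
o\in S,~S\text{ connected},~n\leq \vol_H(S)<\infty\right\}.$$
We say that $H$ has anchored expansion if $\iota^*(H)>0$.
\end{defn}

The notion is due to \cite{BLS}. If the volume is measured by the number of
vertices, as in \cite{BLS} and \cite{CP}, the resulting constant is at least
$\iota^*(H)$. If it is measured by the sum of the degrees, as in \cite{V}, the
constant is at least $\iota^*(H)/2$.

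\subsection{Branching Markov chains and their traces}

For $x\in X$ let $\mu(x)=(\mu_j(x))_{j\geq0}$ be an offspring distribution,
with mean $m(x)$ and generating function $\Psi(x,z):=\sum_j\mu_j(x)z^j$. We
allow $\mu_0(x)>0$. Throughout the paper we assume that there are constants
$0<s'<s<1$ and $M<\infty$ with
\begin{equation}\tag{H}\label{H}
\Psi(x,s)\leq s'\quad\text{and}\quad m(x)\leq M\qquad\text{for all }x\in X.
\end{equation}
This holds for every constant offspring distribution with $1<m<\infty$. It also
holds if $\mu_0\equiv0$, $\sup_x\mu_1(x)<1$ and the means are bounded.

The BMC $(X,P,\mu)$ starts with one particle at $o$. Its family tree $T$ is
labelled in the usual way: the children of a particle $u$ are
$u1,\ldots,u\xi_u$. We write $x_u$ for the position of $u$ and $u^-$ for its
parent. Given $x_u$, the number $\xi_u$ has law $\mu(x_u)$ and the positions of
the children are independent with law $p(x_u,\cdot)$. The \emph{step} of $u$
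leads from $u^-$ to $u$ and traverses the edge $\{x_{u^-},x_u\}$. A set
$S\subset X$ is \emph{finitely visited} if $x_u\in S$ for only finitely many
$u\in T$.

\begin{defn}
The \emph{trace} $\Tr$ is the subgraph of $G$ formed by the visited states and
the traversed edges. The \emph{weighted trace} $\Trw$ is the same graph with
each edge weighted by the number of steps that traverse it. The event of
\emph{escape} is
$$\cE:=\{T\text{ is infinite and every state is finitely visited}\}.$$
\end{defn}

For any $x,y\in X$, a particle at $x$ has a descendant at $y$ with positive
probability. By the conditional Borel--Cantelli lemma, a.s.\ either all states
or none are visited infinitely often, see also \cite{BP}. So there are three
possibilities: the process dies out, it visits every state infinitely often, or
it escapes. If $\mu_0\equiv0$, then transience, weak recurrence and strong
recurrence mean $\P(\cE)=1$, $0<\P(\cE)<1$ and $\P(\cE)=0$, respectively. On
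$\cE$ the trace is infinite and locally finite, and its weights are finite.

Our first theorem holds for every Markov chain.

\begin{thm}\label{thm:weighted}
There are $\eps,c,C>0$, depending only on $s,s',M$, such that for all $n\geq1$
$$\P\big(\exists\, S\ni o\text{ connected in }\Tr:~\vol_{\Trw}(S)=n,~
\partial_{\Trw}(S)\leq\eps n\big)\leq Ce^{-cn}.$$
In particular, $\iota^*(\Trw)\geq\eps$ a.s.\ on $\cE$.
\end{thm}

For the unweighted trace some assumption is necessary, see
Example~\ref{ex:drift}. We use either of the following.
\begin{itemize}
\item[(R)] $G$ is locally finite and $p(x,y)=c(x,y)/\sum_{z\sim x}c(x,z)$ for
$x\sim y$, with symmetric conductances $1\leq c(x,y)\leq K$.
\item[(N)] The degrees are at most $K$, the matrix $P$ is doubly stochastic,
and there is $\varrho\in(0,1)$ such that
$\langle w,Pw\rangle\leq\varrho\|w\|^2$ for all real $w\in\ell^2(X)$.
\end{itemize}
Simple random walk on any locally finite graph satisfies (R) with $K=1$. Every
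irreducible, finitely supported random walk on a nonamenable group satisfies
(N). This is Kesten's theorem applied to the symmetrized step distribution, see
\cite[\S12]{W}.

\begin{thm}\label{thm:trace}
Assume \textup{(R)} or \textup{(N)}. There are $\eps,c,C>0$, depending only on
$s,s',M,K$ and, in case \textup{(N)}, on $\varrho$, such that for all $n\geq1$
$$\P\left(\begin{array}{c}
\exists\, S\ni o\text{ finitely visited and connected in }\Tr:\\
\vol_{\Tr}(S)=n,~\partial_{\Tr}(S)\leq\eps n
\end{array}\right)\leq Ce^{-cn}.$$
In particular, $\iota^*(\Tr)\geq\eps$ a.s.\ on $\cE$.
\end{thm}

In both theorems the last assertion follows from the first by the
Borel--Cantelli lemma. For a fixed offspring distribution with $1<m<\infty$,
Theorem~\ref{thm:trace} gives one $\eps$ that serves for the BRW on all
locally finite graphs.

\subsection{Examples}

In these examples $\mu_0\equiv0$.

\begin{ex}
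Consider the BRW on a nonamenable Cayley graph with $1<m\leq1/\rho(P)$. It is
transient, so its trace has anchored expansion a.s. The word ``anchored''
cannot be dropped, because the trace has spectral radius $1$ by \cite{BM}. The
one-ended traces of \cite{CR} on $\T_3\times\Z$ with a drift, and on a graph
with unbounded degrees, also have anchored expansion. They fall under (N) and
(R), respectively. Here $\T_k$ is the $k$-regular tree.
\end{ex}

\begin{ex}\label{ex:drift}
Let $X=\{0,1,\ldots\}$ with conductances $c(x,x+1)=4^x$. This chain is the
distance from the root of simple random walk on $\T_5$, so $\rho(P)=4/5$. For
$1<m\leq5/4$ the BMC escapes and its trace is a half-line. Hence the upper
bound on the conductances in (R) cannot be removed, and neither can the weights
in Theorem~\ref{thm:weighted}.
\end{ex}

\begin{ex}
A constant mean $m>1$ is no substitute for \eqref{H}. We adapt Example~3.1 of
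\cite{M}. On $\T_3$ fix $m\in(1,2)$, and let $\mu(x)$ be the law with mean $m$
supported on $\{1,2^{|x|+1}\}$, where $|x|$ is the distance from $o$. Since
simple random walk on $\T_3$ has positive speed, with positive probability no
branching ever occurs. On this event the process escapes, and its trace is
recurrent by \cite{BGL}. Such a trace does not have anchored expansion.
\end{ex}

\section{Finite clusters}\label{sec:cluster}

In this section the Markov chain is arbitrary.

\subsection{Barriers and traps}

A \emph{barrier} is a deterministic function $\omega$ from the edges of $G$ to
$[0,1]$. Each step along an edge $\{x,y\}$ is declared \emph{closed} with
probability $\omega(x,y)$, independently of everything else, and \emph{open}
otherwise.

The \emph{history} of a particle is the sequence of positions along its
ancestral line, ending with its own, together with the status of the steps in
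between. Functions of histories will also be evaluated at particles. A
\emph{branch} at $u$ consists of one child of $u$, the step to that child, and
all descendants of the child with their steps. Given the history of $u$ and the
number $\xi_u$, the branches at $u$ are independent, and their common law
depends only on $x_u$.

\begin{defn}
A state $x$ is a \emph{trap} if the probability that a branch at a particle in
$x$ contains an infinite line of open steps, beginning with its first step, is
less than $1-s$. The set of traps is denoted by $W$.
\end{defn}

Let $\cC$ be the \emph{cluster} of $o$, the set of states connected to $o$ by
open steps, regardless of their direction and of the particles that make them.
The \emph{entry point} $e(u)$ of a particle $u$ is the position of its earliest
ancestor, possibly $u$ itself, that is joined to $u$ by a line of open steps.
If $x_u\in\cC$, then $e(u)\in\cC$. We call $u$ \emph{active} if
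$x_u\in\cC\setminus W$, and set
$$N:=\#\{\text{active particles}\},\qquad
k:=\#\{e(u):~x_u\in\cC\}+\deg(\cC\cap W).$$
Note that the first term of $k$ counts states and not particles.

\begin{thm}\label{thm:cluster}
There are $c_0,C_0>0$, depending only on $s,s',M$, such that for every barrier
and all real $a,n\geq0$
$$\P\big(\cC\text{ is finitely visited},~k\leq a,~N\geq n\big)
\leq\exp(C_0a-c_0n).$$
\end{thm}

The proof occupies the rest of this section. We fix the constants
$$\nu:=\frac12\Big(1-\frac{s'}s\Big),\qquad
d:=\Big\lceil\frac M\nu\Big\rceil,\qquad
\gamma:=\frac{\nu\,4^{-d}}{2(M+31)},\qquad \eta:=\frac{1-s}4.$$
By \eqref{H} we have $\mu_0(x)+\mu_1(x)\leq s'/s=1-2\nu$ and
$\sum_{j>d}\mu_j(x)\leq\nu$. Hence
\begin{equation}\label{eq:nu}
\sum_{j=2}^d\mu_j(x)\geq\nu\qquad\text{for all }x\in X.
\end{equation}

\subsection{A convexity estimate}

Let $B\subset X$ be finite. A \emph{$B$-ray} is an infinite line of descent
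from the root which contains a particle located in $B$ after which all its
steps are open. Let $Q(B)$ be the event that there is no $B$-ray. A line of
open steps that starts in $\cC$ stays in $\cC$. Therefore
\begin{equation}\label{eq:Q}
Q(B)\text{ occurs whenever $\cC$ is finitely visited and }B\subset\cC.
\end{equation}

Let $b_B(h)$ be the probability that no $B$-ray runs through a given branch at
a particle with history $h$. Then $b_\emptyset\equiv1$, and $b_B$ decreases as
$B$ increases. If $h'$ and $x'$ denote the random history and position of the
first particle of the branch, then
\begin{equation}\label{eq:rec}
b_B(h)=\E\big[\Psi(x',b_B(h'))\big].
\end{equation}
The definition of traps gives
\begin{equation}\label{eq:drop}
b_B(u)\leq s\qquad\text{if }x_u\notin W\text{ and }\{x_u,e(u)\}\cap B\neq\emptyset.
\end{equation}

A \emph{pattern} $\tau$ is a finite set of labels that contains the root and is
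closed under taking parents, together with consistent histories for these
labels. We write $\tau\subset T$ for the event that all these particles exist
and have the prescribed histories. For $u\in\tau$ let $n_\tau(u)$ be the number
of children of $u$ in $\tau$.

Enlarging $B$ makes $Q(B)$ less likely. The next lemma says that this loss of
probability pays for a reward at every particle where $b_B$ drops.

\begin{lem}\label{lem:convex}
Let $B\subset B'$ be finite. Put $\delta:=b_B-b_{B'}$,
$\zeta:=2\gamma\delta^d$ and
$$Z:=\prod_{u\in T}(1+\zeta(u))^{4+\xi_u}.$$
Then, for every pattern $\tau$,
$$\E\big[Z;~\tau\subset T,~Q(B')\big]\leq\P\big(\tau\subset T,~Q(B)\big)
\prod_{u\in\tau:~n_\tau(u)\geq2}(1+\zeta(u))^{4+n_\tau(u)}.$$
\end{lem}

\begin{proof}
Write $b=b_B$, $b'=b_{B'}$ and $\bar b=(b+b')/2$. The choice of $\gamma$ gives
\begin{equation}\label{eq:zeta}
(M+31)\zeta=\nu(\delta/4)^d\leq\delta/4,\qquad\text{hence}\qquad
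(1+\zeta)\bar b\leq b-\delta/4.
\end{equation}

\emph{Step 1: a single branch.} Since $\bar b\geq\delta/2$, for $j\geq2$ we have
$$\tfrac12\big(b^j+(b')^j\big)-\bar b^{\,j}
\geq\tbinom j2\,\bar b^{\,j-2}(\delta/2)^2\geq(\delta/2)^j.$$
For $j=0,1$ the left side vanishes. The function $\Psi(x,\cdot)$ is
$M$-Lipschitz and at most $1$ on $[0,1]$, and $(1+\zeta)^4\leq1+15\zeta$. With
\eqref{eq:nu} and \eqref{eq:zeta} we obtain, for every $x$,
\begin{equation}\label{eq:mid}
(1+\zeta)^4\,\Psi\big(x,(1+\zeta)\bar b\big)\leq\Psi(x,\bar b)+(M+15)\zeta
\leq\tfrac12\big(\Psi(x,b)+\Psi(x,b')\big).
\end{equation}

Consider a branch at a particle with history $h$. Let $\varphi_j(h)$ be the
expectation of the product of $(1+\zeta(u))^{4+\xi_u}$ over the first $j$
generations of the branch, on the event that no $B'$-ray runs through the
branch. Then $\varphi_0=b'\leq\bar b$, and
$$\varphi_{j+1}(h)=\E\Big[(1+\zeta(h'))^4\,
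\Psi\big(x',(1+\zeta(h'))\varphi_j(h')\big)\Big].$$
By \eqref{eq:mid}, \eqref{eq:rec} and induction, $\varphi_j\leq\bar b$ for all
$j$. By monotone convergence the same bound holds for the product over the
whole branch.

\emph{Step 2: the pattern.} For $u\in\tau$ let $i(u)$ be the largest $i$ with
$ui\in\tau$, and let $i(u)=0$ if there is none. Put
$$g_u(z):=\sum_{j\geq i(u)}\mu_j(x_u)\,z^{j-n_\tau(u)}.$$
Let $p(\tau)$ be the product of the probabilities of the steps prescribed by
$\tau$, including their status. Every infinite line of descent leaves $\tau$
through a branch that is disjoint from $\tau$, and these branches are
independent. Hence
$$\P\big(\tau\subset T,~Q(B)\big)=p(\tau)\prod_{u\in\tau}g_u(b(u)).$$
In the same way, Step 1 and \eqref{eq:zeta} give
$$\E\big[Z;~\tau\subset T,~Q(B')\big]\leq p(\tau)\prod_{u\in\tau}
(1+\zeta(u))^{4+n_\tau(u)}\,g_u\big(b(u)-\delta(u)/4\big).$$
The functions $g_u$ are nondecreasing, which deals with the factors with
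$n_\tau(u)\geq2$. Since $(1+\zeta)^5\leq1+31\zeta\leq1+\nu(\delta/4)^d$, it
remains to check that
\begin{equation}\label{eq:g}
\big(1+\nu(\delta/4)^d\big)\,g_u(b-\delta/4)\leq g_u(b)\qquad\text{if }n_\tau(u)\leq1,
\end{equation}
where $b=b(u)$ and $\delta=\delta(u)$. We may assume $\delta>0$. If
$i(u)\leq1$, the terms $2\leq j\leq d$ and \eqref{eq:nu} show that
$g_u(b)-g_u(b-\delta/4)\geq\nu(\delta/4)^d$. As $g_u\leq1$, this proves
\eqref{eq:g}. If $i(u)\geq2$, then $g_u(z)/z$ is nondecreasing. So
$g_u(b)\geq(1+\delta/4)\,g_u(b-\delta/4)$, and \eqref{eq:g} follows again.
\end{proof}

\subsection{Explorations}

A \emph{probe} is a pair $(u,i)$ of a particle $u$ and a type
$i\in\{0,\ldots,4\}$, where $u$ is not the root if $i\geq3$. Its \emph{base}
and its \emph{value} are given by the following table.
$$\begin{array}{c|ccccc}
\text{type}&0&1&2&3&4\\ \hline
\text{base}&u&u&u&u&u^-\\
\text{value}&\text{none}&x_u&e(u)&x_{u^-}&x_u
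\end{array}$$
Base and value are determined by the type, the label and the history of $u$.
A particle $u$ is the base of at most $4+\xi_u$ probes. We say that $u$
\emph{sees} the values of these probes. These are $x_u$, $e(u)$, and the
positions of the parent and of the children of $u$.

\begin{defn}
An \emph{exploration} of length $\ell$ starts with $B_0=\emptyset$ and
$B_1=\{o\}$. In each round $t=1,\ldots,\ell$ it chooses
\begin{itemize}
\item a finite set of probes, and
\item a set of neighbors of $z$ for each $z\in(B_t\setminus B_{t-1})\cap W$,
where these $z$ are required to have finite degree.
\end{itemize}
The set $B_{t+1}$ consists of $B_t$, the values of the chosen probes and the
chosen neighbors. Put $\delta_t:=b_{B_{t-1}}-b_{B_t}$. A probe with base $u$
chosen in round $t$ has weight $\gamma\,\delta_t(u)^d$. The \emph{weight}
$\wt(\sigma)$ of an exploration $\sigma$ is $2^{-\deg(B_\ell\cap W)}$ times the
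product of the weights of all its probes. The exploration is \emph{valid} if
$Q(B_\ell)$ occurs.
\end{defn}

\begin{lem}\label{lem:upper}
For every $\ell$, the expected total weight of the valid explorations of length
$\ell$ is at most $1$.
\end{lem}

\begin{proof}
Record each probe by its type and by the label and history of its particle.
The possible explorations then form a deterministic countable set. Each element
$\sigma$ of this set determines the sets $B_t$, its weight, and the pattern
$\tau(\sigma)$ spanned by the root and the probed particles. It is an
exploration of the given realization exactly when $\tau(\sigma)\subset T$.

Let $|\sigma|$ be the number of probes of $\sigma$, summed over the rounds, and
let $\tau_t$ be the pattern of its first $t$ rounds. Put
$\zeta_t:=2\gamma\delta_t^d$ and
$$D_t:=\prod_{u\in\tau_{t-1}:~n_{\tau_{t-1}}(u)\geq2}
(1+\zeta_t(u))^{4+n_{\tau_{t-1}}(u)},\qquad
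\wt^*(\sigma):=\frac{2^{|\sigma|}\wt(\sigma)}{D_1\cdots D_\ell}.$$
We claim that
$$A_\ell:=\sum_{\sigma\text{ of length }\ell}\wt^*(\sigma)\,
\P\big(\tau(\sigma)\subset T,~Q(B_\ell)\big)$$
is nonincreasing in $\ell$. Fix the first $\ell-1$ rounds. They determine
$B_{\ell-1}$, $B_\ell$, $\tau_{\ell-1}$ and $D_\ell$. Now sum over the choices
in round $\ell$. The $2^{\deg(z)}$ sets of neighbors of a new trap $z$ cancel
the factor $2^{-\deg(z)}$. The sum, over all finite sets of probes of $T$, of
the product of their doubled weights is at most
$\prod_{u\in T}(1+\zeta_\ell(u))^{4+\xi_u}$. By Lemma~\ref{lem:convex}, the
expectation of this product on $\{\tau_{\ell-1}\subset T\}\cap Q(B_\ell)$ is at
most $D_\ell\,\P(\tau_{\ell-1}\subset T,~Q(B_{\ell-1}))$. Summing over the
first $\ell-1$ rounds proves the claim. Hence $A_\ell\leq A_0=1$.

It remains to show that $\wt\leq\wt^*$. Let $\tau=\tau(\sigma)$. The sum of
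$n_\tau(u)-1$ over all $u$ with $n_\tau(u)\geq2$ is one less than the number of
leaves of $\tau$, so it is at most $|\sigma|$. Moreover
$\sum_t\delta_t(u)\leq1$, and $4+n\leq6(n-1)$ for $n\geq2$. Therefore
$$D_1\cdots D_\ell\leq\exp\Big(2\gamma\sum_{u:~n_\tau(u)\geq2}(4+n_\tau(u))\Big)
\leq e^{12\gamma|\sigma|}\leq2^{|\sigma|}.\qedhere$$
\end{proof}

\subsection{Exploring a finite cluster}

The next lemma is deterministic. By \eqref{eq:drop}, the value $b_{B_t}(u)$ at
an active particle falls from $1$ to at most $s$ while the cluster is explored.
The danger is that it falls in many tiny increments, so that all probes based
at $u$ have tiny weight. We prevent this by jumping ahead to any part of the
cluster where an increment is large compared with the inverse square of its
distance from the explored part.

\begin{lem}\label{lem:lower}
There are $c_0,C_0>0$, depending only on $s,s',M$, with the following property.
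If $\cC$ is finitely visited and $\ell\geq2k$, then the valid explorations of
length $\ell$ have total weight at least $\exp(c_0N-C_0k)$.
\end{lem}

\begin{proof}
\emph{Step 1: landmarks.} Let
$$R:=\{e(u):~x_u\in\cC\}\cup(\cC\cap W).$$
Then $o\in R$ and $|R|\leq k$. Call two distinct states of $\cC$ \emph{linked}
if
\begin{enumerate}
\item[(i)] they are joined by an open step and at least one of them is a trap,
or
\item[(ii)] they are $e(u)$ and $x_u$ for some active particle $u$.
\end{enumerate}
The links connect $\cC$. Indeed, if an open step from $u^-$ to $u$ has both
ends in $\cC\setminus W$, then both particles are active and $e(u)=e(u^-)$. So
both ends are linked or equal to this entry point.

Let $\Lambda$ be a minimal tree of links that contains $R$. We call its
vertices \emph{landmarks}, write $r$ for their number, and let $\dist$ be the
distance in $\Lambda$. Every link has an endpoint in $R$, and by minimality
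every landmark outside $R$ has degree at least $2$ in $\Lambda$. Counting the
edges of $\Lambda$ gives $2(r-|R|)\leq r-1$. Hence $r\leq2k\leq\ell$.

\emph{Step 2: the exploration.} We define an exploration in which all sets
$B_t$ consist of landmarks. In round $t$ we first choose, for each
$z\in(B_t\setminus B_{t-1})\cap W$, all neighbors of $z$ in $G$ that are
landmarks. Let $B$ be the union of $B_t$ and these neighbors. Then we repeat
the following move as long as possible.

\begin{quote}
If an active particle $u$ sees a landmark $x\notin B$ and
$\delta_t(u)\geq\eta\,\dist(x,B)^{-2}$, choose a probe with base $u$ and value
$x$, and add $x$ to $B$.
\end{quote}

\noindent We call this move a \emph{jump}. Its \emph{length} is the value of
$\dist(x,B)$ before $x$ is added. The final set $B$ is $B_{t+1}$. Since no
further jump is possible,
\begin{equation}\label{eq:stop}
\delta_t(u)<\frac{\eta}{\dist(x,B_{t+1})^2}
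\quad\text{if $u$ is active and sees a landmark }x\notin B_{t+1}.
\end{equation}

\emph{Step 3: progress.} We prove the following statements by induction on
$t\leq\ell$.
\begin{enumerate}
\item[(a)] If $x\in B_t\setminus B_{t-1}$ and $u$ is active with
$x\in\{x_u,e(u)\}$, then $\delta_j(u)\geq\eta$ for some $j\leq t$.
\item[(b)] The set $B_{t+1}$ contains all neighbors of $B_t$ in $\Lambda$.
\end{enumerate}
Assume (b) for all earlier rounds, and let $x$ and $u$ be as in (a). For
$1\leq j\leq t-2$, the set $B_{t-1}$ contains all landmarks within distance
$t-2-j$ of $B_{j+1}$. As $x\notin B_{t-1}$, we get
$\dist(x,B_{j+1})\geq t-1-j$. By \eqref{eq:stop},
$$\sum_{j=1}^{t-2}\delta_j(u)\leq\eta\sum_{i\geq1}i^{-2}<2\eta.$$
On the other hand, \eqref{eq:drop} gives
$\sum_{j=1}^t\delta_j(u)=1-b_{B_t}(u)\geq4\eta$. At most two terms of this sum
are missing from the previous one, so one of them is at least $\eta$. This
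proves (a). Applying \eqref{eq:stop} to that round, we also find that every
landmark seen by $u$ lies in $B_{t+1}$.

For (b) it suffices to consider $x\in B_t\setminus B_{t-1}$ and a landmark $x'$
linked to $x$. If the link is of type (i) and $x\in W$, then $x'$ is one of the
neighbors chosen in round $t$. If it is of type (i) and $x\notin W$, then the
particle at the end $x$ of the open step is active and sees $x'$. If it is of
type (ii), then $\{x,x'\}=\{x_u,e(u)\}$ for an active $u$, which sees $x'$. In
the last two cases $x'\in B_{t+1}$ by the preceding paragraph. This proves (b).

By (b), all landmarks lie in $B_r$. The entry point of an active particle is a
landmark. So by (a), for every active $u$ there is a round $j(u)\leq\ell$ with
\begin{equation}\label{eq:every}
\delta_{j(u)}(u)\geq\eta.
\end{equation}

\emph{Step 4: the weight of the jumps.} There are at most $r$ jumps. Let
$L_1,L_2,\ldots$ be their lengths, and fix a real number $L\geq1$. The
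landmarks added by jumps of length at least $L$ are at distance at least $L$
from each other and from $o$. The open balls of radius $L/2$ around them in
$\Lambda$ are disjoint, and each contains at least $L/2$ landmarks. So there
are at most $2r/L$ such jumps, and
$$\sum_i\log L_i=\int_1^\infty\#\{i:~L_i\geq L\}\,\frac{dL}L\leq2r.$$
The probe of the $i$th jump has weight at least $\gamma\eta^dL_i^{-2d}$. Hence
our exploration has weight at least
$$2^{-k}(\gamma\eta^d)^re^{-4dr}\geq e^{-C_0k},\qquad\text{where }
C_0:=\log2+8d-2\log(\gamma\eta^d).$$
It is valid by \eqref{eq:Q}.

\emph{Step 5: probes of type $0$.} Given any set of active particles, add the
probe $(u,0)$ in round $j(u)$ for each $u$ in this set. These probes have no
value, so the sets $B_t$ do not change and the exploration remains valid.
Different sets give different explorations. By \eqref{eq:every}, each added
probe has weight at least $\gamma\eta^d$. The total weight of these
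explorations is therefore at least $e^{-C_0k}(1+\gamma\eta^d)^N$. We take
$c_0:=\log(1+\gamma\eta^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Let $\ell=\lceil2a\rceil$. On the event in question, Lemma~\ref{lem:lower}
shows that the valid explorations of length $\ell$ have total weight at least
$\exp(c_0n-C_0a)$. Now apply Lemma~\ref{lem:upper} and Markov's inequality.
\end{proof}

\section{Anchored expansion}\label{sec:exp}

To apply Theorem~\ref{thm:cluster} we have to locate the traps. Let
$\lambda:=(1-s')/(1-s)>1$. For a barrier $\omega$ put
$$P_\omega v(x):=\sum_{y\sim x}p(x,y)\big(1-\omega(x,y)\big)v(y),$$
and define a nonincreasing sequence of functions on $X$ by
$$v_0:=1,\qquad v_{j+1}:=\min\{1,\lambda P_\omega v_j\}.$$

\begin{lem}\label{lem:v}
If $x\in W$, then $v_j(x)<1$ for all large $j$.
\end{lem}

\begin{proof}
Let $\theta_j(x)$ be the probability that a particle at $x$ starts a line of
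$j$ open steps. Then $\theta_0=1$ and
$\theta_{j+1}(x)=1-\Psi(x,1-P_\omega\theta_j(x))$. The function
$z\mapsto1-\Psi(x,1-z)$ is concave and increasing, vanishes at $0$, and is at
least $1-s'$ at $z=1-s$. It is therefore at least $\min\{\lambda z,1-s'\}$. By
induction, $\theta_j\geq(1-s')v_j$.

Suppose that $v_j(x)=1$ for all $j$. Then $P_\omega v_j(x)\geq1/\lambda$, and
so $P_\omega\theta_j(x)\geq1-s$, for all $j$. By K\"onig's lemma,
$P_\omega\theta_j(x)$ decreases to the probability in the definition of a trap.
Hence $x\notin W$.
\end{proof}

\subsection{The weighted trace}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $0<\eps\leq\min\{1/2,1-1/\lambda\}$ and take the constant barrier
$\omega\equiv\eps$. Then $v_j\equiv1$ for all $j$, so there are no traps.

Let $F_n$ be the event in the theorem. On $F_n$ choose a set $S$ as described
there, by a fixed rule that does not use the status of the steps. Exactly $n$
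steps have an end in $S$, so $S$ is finitely visited. At most $\eps n$ of them
cross the boundary of $S$. With conditional probability at least
$\eps^{\eps n}(1-\eps)^n$, the crossing steps are closed and the others among
these $n$ steps are open. In that case $\cC=S$. Every entry point in $S$ other
than $o$ is the end of a crossing step, so $k\leq1+\eps n$. Every step inside
$S$ ends at an active particle, so $N\geq n/2$. Theorem~\ref{thm:cluster} gives
$$\P(F_n)\leq\eps^{-\eps n}(1-\eps)^{-n}\exp\big(C_0(1+\eps n)-c_0n/2\big).$$
For $\eps$ small enough in terms of $c_0$ and $C_0$, this is at most
$e^{C_0}e^{-c_0n/4}$.
\end{proof}

\subsection{The unweighted trace}

We now assume (R) or (N). Whole edges will be closed, so we identify a set
$\omega$ of edges with the barrier given by its indicator function. Such a
barrier does create traps. The next lemma shows that each closed edge accounts
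for only a bounded volume of them. It is the only place where the
reversibility in (R) or the spectral condition in (N) is used.

\begin{lem}\label{lem:traps}
There is a constant $C_1$, depending only on $\lambda$, $K$ and, in case
\textup{(N)}, on $\varrho$, with the following property. For every set $\omega$
of edges and every finite $F\subset W$ there is a finite set $U\supset F$ such
that each connected component of $U$ in $G$ meets $F$, and
$$\deg(U)\leq C_1\,|\omega\cap E(U)|.$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:v} there is $j\geq1$ such that $v_j<1$ on $F$. Since $G$ is
locally finite, the values of $v_j$ on $F$ depend on only finitely many edges.
We delete all other edges from $\omega$. This keeps $v_j<1$ on $F$ and can only
decrease the right side of the claimed inequality. Write $v=v_j$ for the new,
finite barrier. The set $\{v<1\}$ is finite, and we let $U$ be the union of its
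components that meet $F$. Then
\begin{equation}\label{eq:super}
\lambda P_\omega v\leq v<1\text{ on }U,\qquad
v=1\text{ at all neighbors of $U$ outside }U.
\end{equation}

\emph{Case \textup{(R)}.} By induction on $j$, the function $v$ is positive at
both ends of every edge outside $\omega$. For $x\sim y$ put
$$\vartheta(x,y):=\begin{cases}
1&\text{if }\{x,y\}\in\omega,\\[2pt]
\dfrac{v(x)-v(y)}{v(x)+v(y)}&\text{otherwise.}
\end{cases}$$
The function $\chi(z):=(1-z)/(1+z)$ is convex and decreasing on $[0,\infty)$.
If $x\in U$ and $v(x)>0$, then
$\vartheta(x,y)=\chi\big((1-\omega(x,y))v(y)/v(x)\big)$. Jensen's inequality
and \eqref{eq:super} give
$$\sum_{y\sim x}p(x,y)\vartheta(x,y)\geq
\chi\Big(\frac{P_\omega v(x)}{v(x)}\Big)\geq\chi(1/\lambda)>0.$$
If $v(x)=0$, then all edges at $x$ lie in $\omega$ and the sum equals $1$.
Multiply by $\sum_{y\sim x}c(x,y)\geq\deg(x)$ and sum over $x\in U$. The
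contributions of edges outside $\omega$ with both ends in $U$ cancel. Edges
outside $\omega$ that leave $U$ contribute negatively, by \eqref{eq:super}.
Hence
$$\chi(1/\lambda)\deg(U)\leq\sum_{x\in U}\sum_{y\sim x}c(x,y)\vartheta(x,y)
\leq2K\,|\omega\cap E(U)|.$$

\emph{Case \textup{(N)}.} Let $w:=(1-v)\mathbf 1_U$ and
$q(x):=\mathbf 1_U(x)\sum_{y\sim x}p(x,y)\omega(x,y)$. By \eqref{eq:super}, on
$U$ we have
$$q+Pw\geq1-P_\omega v\geq1-v/\lambda\geq\max\{w,\,1-1/\lambda\}.$$
Taking the inner product with $w$ gives
$\|w\|^2\leq\|w\|\,\|q\|+\varrho\|w\|^2$, so $\|w\|\leq\|q\|/(1-\varrho)$. A
doubly stochastic matrix is a contraction of $\ell^2(X)$. Hence
$$(1-1/\lambda)\,|U|^{1/2}\leq\|q\|+\|w\|\leq\frac{2\|q\|}{1-\varrho}.$$
Since $\|q\|^2\leq2|\omega\cap E(U)|$ and $\deg(U)\leq K|U|$, the claim follows.
\end{proof}

\begin{lem}\label{lem:sprinkle}
For every $\beta>0$ there is $\eps_0>0$, depending only on $\beta$ and $C_1$,
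such that the following holds for all $\eps\leq\eps_0$ and $n\geq1$. Let
$S\subset X$ be deterministic with $|S|\leq2n$. Let $\omega=A\cup\omega'$,
where $A$ is a deterministic set of at most $\eps n$ edges and $\omega'$
contains each edge independently with probability at most $\eps$. Then, with
probability at least $1/2$, the traps of $\omega$ satisfy
$\deg(S\cap W)\leq\beta n$.
\end{lem}

\begin{proof}
Let $\eps\leq\beta/(2C_1)$ and suppose that $\deg(S\cap W)>\beta n$. Apply
Lemma~\ref{lem:traps} to $F=S\cap W$. We obtain a set $U$, all of whose
components meet $S$, such that $j:=\deg(U)>\beta n$ and
\begin{equation}\label{eq:dense}
|\omega'\cap E(U)|\geq j/C_1-\eps n\geq j/(2C_1).
\end{equation}

We count the sets $U$ with $\deg(U)=j$ all of whose components meet $S$. First
choose $U\cap S$. Then run a breadth-first search of $U$ from this set, and
record for each neighbor of each vertex reached whether it belongs to $U$.
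These $j$ bits determine $U$. So for $j>\beta n$ there are at most
$2^{2n+j}\leq4^{j/\beta}2^j$ such sets. For each of them $|E(U)|\leq j$, so
\eqref{eq:dense} has probability at most $2^j\eps^{j/(2C_1)}$. The probability
that $\deg(S\cap W)>\beta n$ is therefore at most
$$\sum_{j\geq1}\big(4^{1+1/\beta}\,\eps^{1/(2C_1)}\big)^j.$$
This is at most $1/2$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Put $\beta:=\min\{1/4,\,c_0/(8C_0)\}$ and let $\eps\leq\min\{\beta,\eps_0\}$.
Let $\omega$ contain each edge of $G$ independently with probability $\eps$,
independently of the BMC. Consider the event
$$J:=\{\cC\text{ is finitely visited},~k\leq1+2\beta n,~N\geq n/2\}.$$
Theorem~\ref{thm:cluster}, applied conditionally on $\omega$, gives
\begin{equation}\label{eq:J}
\P(J)\leq e^{C_0}e^{-c_0n/4}.
\end{equation}

Now condition on the BMC instead, and suppose that the event $F_n$ in the
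theorem occurs. Choose a set $S$ as described there by a fixed rule. Let $E_S$
be the set of the $n$ edges of $\Tr$ with an endpoint in $S$, and let
$A\subset E_S$ consist of those that leave $S$. Then $|A|\leq\eps n$, and
$|S|\leq n+1\leq2n$ because $S$ is connected. The event $\{\omega\cap E_S=A\}$
has probability at least $\eps^{\eps n}(1-\eps)^n$. Given this event,
Lemma~\ref{lem:sprinkle} shows that $\deg(S\cap W)\leq\beta n$ with probability
at least $1/2$.

If both events occur, then so does $J$. First, $\cC=S$. Next, every entry point
in $S$ other than $o$ is the endpoint in $S$ of an edge of $A$. Hence
$k\leq1+\eps n+\beta n\leq 1+2\beta n$. Finally, at least
$n-\eps n-\beta n\geq n/2$ edges of $E_S$ have both ends in $S\setminus W$.
Each of them is traversed by the step of an active particle, so $N\geq n/2$.

Together with \eqref{eq:J} this yields
$$\P(F_n)\leq2e^{C_0}\,\eps^{-\eps n}(1-\eps)^{-n}e^{-c_0n/4}.$$
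For small $\eps$ the right side is at most $2e^{C_0}e^{-c_0n/8}$.
\end{proof}

\subsection{Consequences}

We use three known facts about an infinite, connected, locally finite graph $H$
with $\iota^*(H)>0$.
\begin{itemize}
\item If $H$ is unweighted, then its critical probability for bond percolation
satisfies $p_c(H)\leq1/(1+\iota^*(H))$. This follows from the proof of
\cite[Theorem~2]{BS}, as noted in \cite{CP}.
\item $H$ contains a subgraph with positive Cheeger constant
\cite[Section~2]{V}. By Rayleigh's principle, the random walk on $H$ with the
weights as conductances is transient.
\item If $H$ is unweighted and has bounded degrees, then simple random walk on
$H$ has positive lower speed a.s., and its $n$-step return probability is at
most $\exp(-cn^{1/3})$ for some $c>0$ and all large $n$
\cite[Theorems~1.1 and~1.2]{V}.
\end{itemize}

\begin{cor}\label{cor:main}
Assume \textup{(R)} or \textup{(N)}, and let $\eps$ be as in
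Theorem~\ref{thm:trace}. The following hold a.s.\ on $\cE$.
\begin{enumerate}
\item[(i)] The trace contains a nonamenable subgraph, and
$p_c(\Tr)\leq1/(1+\eps)$.
\item[(ii)] The balls $S_n$ of radius $n$ around $o$ in $\Tr$ satisfy
$\liminf_n\vol_{\Tr}(S_n)^{1/n}\geq1/(1-\eps)$.
\item[(iii)] If $G$ has bounded degrees, then simple random walk on $\Tr$ has
positive lower speed in the metric of $\Tr$, and its $n$-step return
probability is at most $\exp(-cn^{1/3})$ for some $c>0$ and all large $n$.
\end{enumerate}
For an arbitrary Markov chain $(X,P)$, a.s.\ on $\cE$ the weighted trace
contains a subgraph with positive Cheeger constant.
\end{cor}

\begin{proof}
Only (ii) needs an argument. The boundary edges of $S_{n+1}$ have no endpoint
in $S_n$. Hence
$$\vol_{\Tr}(S_{n+1})-\vol_{\Tr}(S_n)\geq\partial_{\Tr}(S_{n+1})
\geq(\eps-o(1))\vol_{\Tr}(S_{n+1}).\qedhere$$
\end{proof}

Part (iii) extends Conjecture~4.1 of \cite{BM}, proved in the unimodular
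setting in \cite{H}, to all graphs of bounded degree.

\subsection{Outlook}

The constant $\eps$ does not depend on the graph, but our proof gives a poor
dependence on $m$. For Poisson offspring, say, it would be interesting to find
the order of the best universal constant as $m\downarrow1$.

Theorem~\ref{thm:weighted} applies to random walks of infinite range, whereas
Theorem~\ref{thm:trace} does not, because we pay for all neighbors of a trap.
We do not know whether the unweighted trace has anchored expansion on $\cE$ for
every symmetric step distribution on a group.

\end{document}
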